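\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\poly}{\operatorname{poly}}

\begin{document}
\title[Free Probability in Polynomial Time]{Operator-Valued Free Probability in Polynomial Time.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The function theory of operator-valued Cauchy transforms describes the distribution of a polynomial in free random variables through a fixed point equation on an upper half plane. The known general bounds for solving this equation and passing to the real axis are exponential in the number of digits required. We prove that both steps can be done in polynomial time. For any self-adjoint matrix of polynomials with rational coefficients in free semicircular elements and Haar unitaries, the distribution function and the whole spectrum can be computed to within $2^{-k}$, deterministically, in time polynomial in $k$ and the length of the input. The same holds for logarithms of Fuglede--Kadison determinants, and the mass at a rational point can be computed exactly. The main analytic ingredient is an effective regularity theorem: the non-zero singular values below $\epsilon$ of an $n\times n$ semicircular pencil have mass at most $K\epsilon^{1/n}$. The exponent is optimal and, for integer coefficients, $\log K$ is polynomial in the size of the data. This supplies the regularity parameters sought by Hoffmann, Mai and Speicher.
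\end{abstract}
\maketitle

\section{Introduction}

A Borel probability measure $\mu$ on $\R$ is recovered from its \textit{Cauchy transform}
$$G_\mu(z)=\int_\R\frac{d\mu(t)}{z-t}$$
by a classical theorem of Stieltjes.

\begin{theorem}\label{stieltjes}
If $s<t$ are not atoms of $\mu$, then
$$\mu([s,t])=-\lim_{y\downarrow0}\frac1\pi\int_s^t\Im G_\mu(x+iy)\,dx.$$
\end{theorem}

In free probability it is the transform, and not the measure, that satisfies an equation. The basic example is the following theorem of Helton, Rashidi Far and Speicher \cite{HRS}.

\begin{theorem}\label{dyson}
Let $s_1,\ldots,s_d$ be free standard semicircular elements with respect to a trace $\tau$, let $A_0,\ldots,A_d$ be self-adjoint matrices, and put $X=A_0\otimes1+\sum_jA_j\otimes s_j$. For $z\in\C^+$, the matrix $G=(\mathrm{id}\otimes\tau)[(z-X)^{-1}]$ is the unique solution with negative imaginary part of
$$G=\Big(z-A_0-\sum_{j=1}^dA_jGA_j\Big)^{-1},$$
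and it is the limit of the iterates of the right hand side.
\end{theorem}

Each of these theorems ends with a limit. Our aim is to show that both limits can be taken in polynomial time, for every polynomial in these variables.

Operator-valued free probability was introduced by Voiculescu \cite{V}, and its function theory was built to give analytic access to such distributions. Popa and Vinnikov \cite{PV} proved the L\'evy--Hin\v cin formula. Williams \cite{W} characterized the Cauchy transforms, as well as the Voiculescu transforms of infinitely divisible distributions, and recovered the former from the latter using the Earle--Hamilton theorem and Newton's method. Belinschi, Mai and Speicher \cite{BMS} reduced every self-adjoint polynomial in free variables to a convergent fixed point iteration.

Two obstacles separate these results from an efficient algorithm. First, the iteration is slow near the real axis. Already for one semicircular element, at $z=2+iy$, its multiplier is $1-O(\sqrt y)$, whereas $k$ digits of the measure require $y$ to be exponentially small in $k$. Second, one has to know how small $y$ must be. Algebraicity of the Cauchy transform gives some power law for the mass near a point \cite{Sa,SS}, but with no useful control of the exponent or the constant. Hoffmann, Mai and Speicher \cite[Section 2]{HMS} met both obstacles when computing the non-commutative rank from Theorem \ref{dyson}. Their bound on the number of iterations is exponential in the size of the matrices, and they leave open the problem of estimating the two regularity parameters.

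Our main result, Theorem \ref{main}, concerns a matrix $T$ of $\ast$-polynomials with rational coefficients in free semicircular elements, Haar unitaries and symmetries. When $T$ is self-adjoint, \textit{its distribution function and its spectrum can be computed to within $2^{-k}$ in time polynomial in $k$ and the length of the input}. The size of the matrix, the degree and the number of variables are all part of the input, and no non-degeneracy is assumed. The theorem also covers atoms and Fuglede--Kadison determinants.

The two obstacles are removed separately. Theorem \ref{newton} solves the fixed point equations of \cite{W} and \cite{BMS} at height $y$ with $O(\log^2(1/y))$ Newton steps, over any C$^\ast$-algebra. Theorem \ref{regularity} shows that the non-zero singular values below $\epsilon$ of an $n\times n$ semicircular pencil have mass at most $K\epsilon^{1/n}$, with an explicit $K$ when the coefficients are integers. Among the consequences, the spectrum and the integrated density of states of a periodic Jacobi matrix on a tree are computable in polynomial time (Corollary \ref{trees}), and polynomial time computability of distributions is preserved by every polynomial in free variables (Theorem \ref{cauchy} and Corollary \ref{levy}).

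We mention the closest earlier work. Numerical methods for scalar free convolutions are given in \cite{ON,CY,CDK}, the last of which chains together basins of attraction of Newton's method. Wang, Lau and Zhou \cite{WLZ} compute resolvent moments of semicircular pencils in time polynomial in $1/y$. The extreme points of the spectrum are accessible through Lehner's variational formulas \cite{Le}, and Haagerup-type inequalities are known to make norms computable (see \cite{Go}). On the side of regularity, Banna and Mai \cite{BM} give H\"older exponents for scalar polynomials which are exponentially small in the degree. For centered pencils, Mai and Speicher \cite{MS} prove an effective logarithmic bound, Kargin \cite{Ka1} characterizes those with bounded density at the origin, and the exact exponent is known for variance profiles \cite{KR} and for two variables \cite{Ka2}. To our knowledge, no earlier method gives a polynomial time bound for the distribution function or for the whole spectrum.

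Section \ref{prelim} collects the preliminary material. Section \ref{transforms} treats the computation of Cauchy transforms and Section \ref{reg} the regularity theorem. The main result is proved in Section \ref{inversion}, and Section \ref{consequences} contains some consequences.

\section{Preliminaries}\label{prelim}

\subsection{Analytic Maps of Banach Spaces}
We use the Cauchy estimates in the following form. If $f$ is analytic and bounded by $C$ on the ball of radius $r$ about $w$, then $\|f'(w)\|\le C/r$. For a function of one complex variable, also $\|f^{(p)}(w)\|\le p!\,C/r^p$. A locally uniformly bounded, pointwise convergent sequence of analytic maps has an analytic limit.

\begin{theorem}[\cite{EH}]\label{EH}
An analytic self-map of a bounded domain in a complex Banach space, whose image has positive distance from the complement of the domain, has a unique fixed point. All orbits converge to this point.
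\end{theorem}

\subsection{Operator-Valued Transforms}\label{ovprelim}
For a unital C$^\ast$-algebra $\B$, let $\B^+$ be the set of $w\in\B$ with $\Im w\ge y$ for some $y>0$. Let $X$ be self-adjoint in a C$^\ast$-algebra with a conditional expectation $E$ onto $\B$. On $\B^+$ we set
$$G_X(b)=E[(b-X)^{-1}],\qquad F_X(b)=G_X(b)^{-1},\qquad h_X(b)=F_X(b)-b.$$
When $\Im w$ is large, the Voiculescu transform $\varphi_X(w)=F_X^{\langle-1\rangle}(w)-w$ is defined and bounded, and it is additive for sums that are free over $\B$ \cite{V}.

We need two results from \cite[Theorem 2.2 and Lemma 2.3]{BMS}. If $\|X\|\le R$ and $\Im w\ge y$, then
\begin{equation}\label{hbound}
\Im h_X(w)\ge0,\qquad\|h_X(w)\|\le4R(1+2R/y).
\end{equation}
If $X$ and $X'$ are free over $\B$, then $F_{X+X'}=F_X\circ\omega$ for an analytic map $\omega:\B^+\to\B^+$ with $\Im\omega(b)\ge\Im b$.

\subsection{Pencils and Singular Values}
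Let $(\A,\tau)$ be a tracial von Neumann algebra containing free standard semicircular elements $s_1,s_2,\ldots$. On $M_n(\A)$ put $E=\mathrm{id}\otimes\tau$ and $\tau_n=\Tr\circ E$, where $\Tr$ is not normalized. The distribution $\mu_T$ of a self-adjoint $T\in M_n(\A)$ is taken with respect to $\tau_n/n$. For arbitrary $T$ we write
$$N_T(\epsilon)=\tau_n\big(1_{[0,\epsilon]}(|T|)\big).$$
This is the largest von Neumann dimension of a closed right submodule of $L^2(\A)^n$ on which $\|T\xi\|\le\epsilon\|\xi\|$ (see \cite[Section 2.1]{Lu}).

\begin{lemma}\label{density}
Let $T\in M_n(\A)$.
\begin{enumerate}
\item If $U,V\in M_n(\A)$ are invertible, then $N_T(\epsilon)\le N_{UTV}(\|U\|\|V\|\epsilon)$ and $N_T(0)=N_{UTV}(0)$.
\item If $T'$ is an $n_0\times n_0$ submatrix of $T$, then $N_T(\epsilon)\le n-n_0+N_{T'}(\epsilon)$.
\item If $T$ is block upper triangular with square diagonal blocks $T_1,\ldots,T_q$, if $C\ge\max(1,\|T\|)$ and if $0<\delta\le1$, then
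$$N_T\big((\delta/2C)^q\big)\le\sum_{l=1}^qN_{T_l}(\delta).$$
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), move the submodule by $V^{-1}$. For (2), intersect it with the vectors supported on the columns of $T'$. For (3), let $\xi=(\xi_1,\ldots,\xi_q)$ with $\xi_l$ in the range of $1_{(\delta,\infty)}(|T_l|)$. Such vectors form a submodule of codimension $\sum_lN_{T_l}(\delta)$. Put $a_l=\|(\xi_l,\ldots,\xi_q)\|$ and $a_{q+1}=0$. Since $\delta\|\xi_l\|\le\|T\xi\|+Ca_{l+1}$, we have
$$a_l+\|T\xi\|\le(2C/\delta)\big(a_{l+1}+\|T\xi\|\big).$$
Thus $\|T\xi\|>(\delta/2C)^q\|\xi\|$ for every non-zero $\xi$ in this submodule, and (3) follows.
\end{proof}

A \textit{pencil} of size $n$ is an operator
\begin{equation}\label{pencil}
Y=A_0\otimes1+\sum_{j=1}^dA_j\otimes s_j,\qquad A_j\in M_n(\C),\quad d\ge1.
\end{equation}
It need not be self-adjoint. For a subspace $S\subset\C^n$ we write $\mathbf AS=\sum_{j=0}^dA_jS$.

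\begin{theorem}\label{known}
Let $Y$ be a pencil of size $n$.
\begin{enumerate}
\item \cite{MSY,Co} We have $N_Y(0)=n-n_0$, where the integer $n_0$ is the rank of $A_0+\sum_jA_jx_j$ over the free skew field. Consequently, $Y$ has an $n_0\times n_0$ submatrix with trivial kernel.
\item \cite{Ki,DM} If $\dim\mathbf AS\ge\dim S$ for all subspaces $S$, then there exist $V_0,\ldots,V_d\in M_n(\C)$ such that $\sum_{j=0}^dA_j\otimes V_j$ is invertible.
\item \cite{HST} Every projection $e\in M_n(C^\ast(1,s_1,\ldots,s_d))$ has $\tau_n(e)\in\Z$.
\end{enumerate}
\end{theorem}

\subsection{The Model of Computation}\label{model}
All algorithms are deterministic, and time is measured in bit operations. A complex number is \textit{rational} if it lies in $\Q(i)$, and such numbers are written in binary. The symbol $\poly$ stands for a fixed polynomial, which may change from line to line. Linear algebra over $\Q(i)$ takes polynomial time, and so does the approximation of the roots of a polynomial to a given number of digits \cite{Pa}.

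A \textit{matrix polynomial} $P$ of size $r$ is given by $r^2$ formulas, each built by sums and products from rational constants, variables and their adjoints. We denote the total length of the input by $L$.

We recall the usual linearization. A formula is the sum, over the paths from source to sink in an acyclic graph, of the products of the edge labels: leaves are edges, sums are parallel compositions and products are series compositions. Let $\Xi$ be the labeled adjacency matrix of the disjoint union of these $r^2$ graphs. It is nilpotent, of size $O(L)$, with entries of degree at most one, and
\begin{equation}\label{realization}
P=u(1-\Xi)^{-1}v
\end{equation}
for matrices $u,v$ of zeros and ones. If the variables are replaced by operators with a fixed norm bound, then $P$, $\Xi$ and $(1-\Xi)^{-1}=\sum_j\Xi^j$ all have norm at most $2^{\poly(L)}$.

\section{Computing $\B$-Valued Cauchy Transforms.}\label{transforms}

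Let $M\ge1$. We call an analytic map $\psi:\B^+\to\B$ \textit{$M$-admissible} if
$$\Im\psi(w)\ge0\quad\text{and}\quad\|\psi(w)\|\le M(1+1/y)\qquad\text{whenever }\Im w\ge y>0.$$
We consider the equation
\begin{equation}\label{fixed}
\omega=b+\psi(\omega),\qquad b,\omega\in\B^+.
\end{equation}
A \textit{Newton step} at the parameter $b'$ is the map
$$w\mapsto w-(1-\psi'(w))^{-1}\big(w-\psi(w)-b'\big).$$

\begin{theorem}\label{newton}
Let $\psi$ be $M$-admissible and let $\Im b\ge y$, where $y\le1$ is a power of $2$. Put $\ell=\lceil\log_2(2^{10}M/y^3)\rceil$ and let $k\ge1$.
\begin{enumerate}
\item The solution of \eqref{fixed} is obtained to within $2^{-k}$ from $5\ell$ values of $\psi$ and $360\ell^2+\lceil\log_2k\rceil$ Newton steps, together with explicit linear combinations.
\item Suppose that $\B$ is a direct sum of matrix algebras, that $b$ is rational, and that a subroutine evaluates $\psi$ at rational points to any requested precision. Then the solution is computed to within $2^{-k}$ in time polynomial in $\dim\B$, $\ell$, $k$ and the length of $b$. The subroutine is asked for polynomially many digits, at points with $\Im w\ge y/4$.
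\end{enumerate}
\end{theorem}

The basin of attraction of Newton's method may be as small as a power of $y$, so we need a very accurate first guess. High order predictors are a classical tool in numerical continuation \cite{AG,TVV}. What the present setting adds is that the solution is known in advance to be analytic in a strip of fixed width in the variable $\log y$. We start with a lemma, whose first part follows the argument of \cite[Theorem 4.1]{W}.

\begin{lemma}\label{exist}
Equation \eqref{fixed} has a unique solution $\omega(b)$, and $\omega$ is analytic. If $\Im b\ge y$, then $\Im\omega(b)\ge y$ and $\|\omega(b)-b\|\le M(1+1/y)$. The operator $1-\psi'(\omega(b))$ is invertible, with inverse $\omega'(b)$.
\end{lemma}
\begin{proof}
Every solution satisfies the two inequalities. For large $R$, Theorem \ref{EH} applies to $w\mapsto b+\psi(w)$ on the domain $\{w:w-iy/2\in\B^+,\ \|w\|<R\}$. This gives existence and uniqueness. The iterates starting at $b$ are analytic and locally uniformly bounded in $b$, so $\omega$ is analytic. Finally, differentiate the identities $\omega(b)-\psi(\omega(b))=b$ and $\omega(w-\psi(w))=w$. The second holds for $w$ near $\omega(b)$, by uniqueness.
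\end{proof}

\begin{proof}[Proof of Theorem \ref{newton}]
Put $K=2^\ell$ and suppose that $\Im b'\ge y/2$. On the set $\{\Im w\ge y/4\}$, both $\psi$ and $\omega-\mathrm{id}$ are bounded by $5M/y$. The Cauchy estimates give $\|\omega'(b')\|\le21M/y^2$. They also give $\|\psi'\|\le40M/y^2$ within distance $y/8$ of $\omega(b')$, and $\|\psi''\|\le640M/y^3$ within distance $y/16$. Hence
$$\|\omega(b')-b'\|\le K,\qquad\|(1-\psi'(\omega(b')))^{-1}\|\le K,$$
and $\psi'$ and $\psi''$ are bounded by $K$ within distance $1/K$ of $\omega(b')$.

Let $e=\|w-\omega(b')\|\le K^{-3}$. Then $\|(1-\psi'(w))^{-1}\|\le2K$ by the Neumann series. By Taylor's formula, the error after one Newton step is at most $2K\cdot Ke^2/2$. Therefore
\begin{equation}\label{square}
K^2e_{\mathrm{new}}\le(K^2e)^2.
\end{equation}

For complex $t$ with $|\Im t|\le1$, define
$$b_t=b+\frac{iy}2\big(2^{12\ell-t}-1\big),\qquad v(t)=\omega(b_t)-b_t.$$
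The number $2^{12\ell-t}$ has positive real part, so $\Im b_t\ge y/2$. Thus $v$ is analytic and bounded by $K$ on the whole strip. Note that $b_{12\ell}=b$. Put $p=5\ell$ and $h=1/(2p)$. We compute $v$ to within $K^{-9}$ at successive multiples of $h$.

For real $t\le0$, both $b_t$ and $\omega(b_t)$ lie in the convex set $\{\Im w\ge R_0\}$, where $R_0=yK^{12}/2$. On this set $\|\psi'\|\le4M/R_0\le K^{-11}$. Since $v(t)=\psi(\omega(b_t))$, we get $\|v(t)-\psi(b_t)\|\le K^{-10}$. This supplies the values at $t=0,-h,\ldots,-(p-1)h$.

For the inductive step, note that a $p$th finite difference is $h^p$ times an average of the $p$th derivative. Hence, for real $t$,
$$\Big\|v(t)-\sum_{j=1}^p(-1)^{j+1}\binom pjv(t-jh)\Big\|\le h^pp!\,K\le2^{-p}K=K^{-4}.$$
Inserting the computed values in the sum adds an error of at most $2^pK^{-9}=K^{-4}$. We thus know $\omega(b_t)$ to within $K^{-3}$. By \eqref{square}, three Newton steps reduce the error to $K^{-10}$. We reach $t=12\ell$ after $120\ell^2$ such stages, and $\lceil\log_2k\rceil$ further Newton steps finish the proof of (1).

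For (2), compute $b_t$ and the values of $\psi$ to within $4^{-q}$, and round all intermediate results to the same precision. Replace $\psi'(w)$ by its difference quotients with increment $2^{-q}$ along the matrix units. The resulting operator differs from $\psi'(w)$ by $O(2^{-q}K\dim\B)$. Solve the linear systems exactly. At each Newton step the inverse has norm at most $2K$ and the residual has norm at most $1$. So a suitable $q=O(\ell+k+\log\dim\B)$ makes the additional error of each step less than $K^{-12}2^{-k-2}$. Three steps then take $K^2e$ from at most $K^{-1}$ to at most $2K^{-2}$, $5K^{-4}$ and $26K^{-8}$ in turn. The last bound gives $e\le K^{-9}$, so the induction is unaffected. At the final point, $O(\log(k+1))$ more steps give the precision $2^{-k}$. All stored numbers have polynomial length.
\end{proof}

\begin{example}\label{id}
\upshape Let $X$ have a $\boxplus$-infinitely divisible $\B$-valued distribution. By \cite{PV} and \cite[Theorem 4.1]{W}, the function $\varphi_X$ extends to $\B^+$ in the form $\alpha+\sigma((w-X')^{-1})$, with $\alpha$ and $X'$ self-adjoint and $\sigma$ completely positive, and $F_X+\varphi_X\circ F_X=\mathrm{id}$. Thus $\psi=-\varphi_X$ is admissible with $M=\max(1,\|\alpha\|,\|\sigma(1)\|)$, and $\omega=F_X$. The same $M$, and so the same number of steps, works on every matrix level.
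\end{example}

\begin{example}\label{sum}
\upshape Let $X_1,\ldots,X_d$ be self-adjoint and free over $\B$, with norms at most $R$, where $R\ge1$. Let $X$ be their sum. By \eqref{hbound}, the map
$$\psi(w_1,\ldots,w_d)=\Big(\sum_{i\ne j}h_{X_i}(w_i)\Big)_{j=1}^d$$
is $8dR^2$-admissible on $\B^d$. Write $F_X=F_{X_j}\circ\omega_j$ as in Section \ref{ovprelim}. On the set where $\Im w$ is large, $h_X$ and the $h_{X_j}$ are strict contractions, so the corresponding $F$-transforms are injective there. Hence $\omega_j=F_X+\varphi_{X_j}\circ F_X$ for large $\Im b$. Summing over $j$ gives
$$\sum_j\omega_j(b)=b+(d-1)F_X(b),$$
and this holds on all of $\B^+$ by continuation. It says that $(\omega_j(b))_j$ solves \eqref{fixed} with parameter $(b,\ldots,b)$. We recover $G_X(b)$ as $G_{X_1}(\omega_1(b))$.
\end{example}

\begin{definition}
A compactly supported probability measure $\nu$ on $\R$ is feasible if $G_\nu(z)$ can be computed to within $2^{-k}$, for rational $z\in\C^+$, in time polynomial in $k$ and the length of $z$.
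\end{definition}

The semicircle law and $\frac12(\delta_{-1}+\delta_1)$ are feasible, by the explicit formulas for their transforms.

\begin{theorem}\label{cauchy}
Fix a finite set of feasible measures. Let the input consist of a matrix polynomial $P$, a rational $z\in\C^+$, and a choice from this set of the distributions of free self-adjoint elements $x_1,\ldots,x_d$. Suppose that $T=P(x_1,\ldots,x_d)$ is self-adjoint. Then $G_{\mu_T}(z)$ can be computed to within $2^{-k}$ in time $\poly(L+k)$.
\end{theorem}
\begin{proof}
We first treat one summand. Let $x$ have feasible distribution $\nu$, let $A\ne0$ be a rational self-adjoint $n\times n$ matrix, and let $w$ be rational with $\Im w\ge y$. We claim that
$$G_{A\otimes x}(w)=\int(w-tA)^{-1}d\nu(t)$$
can be computed in time polynomial in the lengths of $A,w,y$ and the number of digits. Each entry of the integrand has the form $f(t)/g(t)$ with $g(t)=\det(w-tA)$. It is bounded by $1/y$ on $\R$, so $\deg f\le\deg g$. The roots of $g$ have distance at least $y/\|A\|$ from $\R$. Replace them, with multiplicity, by distinct rational points within $\theta y/\|A\|$, and call the new polynomial $\tilde g$. For $\theta\le1/(4n)$ we have $|f/g-f/\tilde g|=O(n\theta/y)$ on $\R$. The partial fraction expansion of $f/\tilde g$ can be computed exactly. It expresses the integral through at most $n$ values of $G_\nu$, with coefficients of polynomial length. This proves the claim. Since \eqref{hbound} bounds the inverse of $G_{A\otimes x}(w)$, we can compute $h_{A\otimes x}(w)$ as well.

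Now evaluate \eqref{realization} at $x_1,\ldots,x_d$ and put
$$D=2\begin{pmatrix}0&1-\Xi\\1-\Xi^\ast&0\end{pmatrix},\qquad c=\begin{pmatrix}v\\u^\ast\end{pmatrix},\qquad X=\begin{pmatrix}0&c^\ast\\c&-D\end{pmatrix}.$$
Then $c^\ast D^{-1}c=\frac12(T+T^\ast)=T$. Let $b=z1_r\oplus0$. By the Schur complement formula, $b-X$ is invertible, the upper left corner of its inverse is $(z-T)^{-1}$, and the inverse has norm at most $\Gamma=2^{\poly(L)}$. For $y\le1/(2\Gamma)$, replacing $b$ by $b+iy$ changes the inverse by at most $2y\Gamma^2$. So it suffices to compute $G_X(b+iy)$ with $y=2^{-\poly(L+k)}$.

We have $X=A_0\otimes1+\sum_jA_j\otimes x_j$ with rational self-adjoint matrices $A_j$, and the terms $A_j\otimes x_j$ are free over the scalar matrices. Apply Theorem \ref{newton}(2) to Example \ref{sum} at the point $b+iy-A_0$, with the first paragraph as the subroutine. The last evaluation is stable, because $G_{A_1\otimes x_1}$ is $4y^{-2}$-Lipschitz on $\{\Im w\ge y/2\}$.
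\end{proof}

\section{An Effective Regularity Theorem.}\label{reg}

\begin{theorem}\label{regularity}
For every pencil $Y$ of size $n$ there is a constant $K$ such that
$$N_Y(\epsilon)-N_Y(0)\le K\epsilon^{1/n}\qquad\text{for all }\epsilon>0.$$
If the matrices $A_0,\ldots,A_d$ have entries in $\Z[i]$ and norms at most $H$, where $H\ge1$, then one may take $K=(2ndH)^{cn^{10}}$ for an absolute constant $c$.
\end{theorem}

The proof uses the Cauchy transform to change coordinates in the pencil. In the new coordinates all coefficients are bounded, and a large number of small singular values forces the change of coordinates to be large. For an irreducible pencil these two properties are incompatible.

The first lemma constructs the coordinates. Its tools are the balanced polar decomposition and the saturated self-energy operator of Ajanki, Erd\H os and Kr\"uger \cite{AEK}. Determinant formulas of the kind used in it appear in \cite{MS,Ka3,CKMYZ}.

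\begin{lemma}\label{scaling}
Let $Y$ be a pencil of size $n$ and let $y>0$. There are positive definite $Q_1,Q_2\in M_n(\C)$ such that
\begin{enumerate}[(a)]
\item $\|Q_1A_jQ_2\|\le2\sqrt n$ for $j=0,\ldots,d$;
\item $\det Q_1\det Q_2\ge\big(\sqrt e\,(y+\|Y\|)\big)^{-n}$;
\item $N_Y(y)\le2ny\|Q_1\|\|Q_2\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put
$$X=\begin{pmatrix}0&Y\\Y^\ast&0\end{pmatrix},\qquad B_j=\begin{pmatrix}0&A_j\\A_j^\ast&0\end{pmatrix},\qquad\eta(b)=\sum_{j=1}^dB_jbB_j,$$
and $G(z)=E[(z-X)^{-1}]$. By Theorem \ref{dyson},
\begin{equation}\label{mde}
G^{-1}=z-B_0-\eta(G).
\end{equation}
Write $G(iy)=x-i\rho$ with $x$ and $\rho$ self-adjoint. The matrix $x=-E[X(y^2+X^2)^{-1}]$ is block off-diagonal, while $\rho=\rho_1\oplus\rho_2$ with
$$\rho_1=yE[(y^2+YY^\ast)^{-1}]>0,\qquad\rho_2=yE[(y^2+Y^\ast Y)^{-1}]>0.$$
Let $t=\rho^{-1/2}x\rho^{-1/2}$ and $W=\rho^{1/2}(1+t^2)^{1/2}\rho^{1/2}$. Then $W\ge\rho$ and $W$ is block diagonal. We define $Q_1$ and $Q_2$ by $W=Q_1^2\oplus Q_2^2$.

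The operators $YY^\ast$ and $Y^\ast Y$ have the same distribution. Hence, for $l=1,2$,
$$\frac{N_Y(y)}{2y}\le\Tr\rho_l\le n\|Q_l\|^2.$$
The geometric mean of these two inequalities is (c).

Since $G(iy)=\rho^{1/2}(t-i)\rho^{1/2}$, we have $G(iy)W^{-1}G(iy)^\ast=W$. Thus $U=W^{-1/2}G(iy)W^{-1/2}$ is unitary. With $\tilde B_j=W^{1/2}B_jW^{1/2}$ and $\Phi(b)=\sum_{j\ge1}\tilde B_jb\tilde B_j$, equation \eqref{mde} becomes
\begin{equation}\label{balanced}
U^\ast=iyW-\tilde B_0-\Phi(U).
\end{equation}
The matrix $S=-\Im U$ is positive definite, and the imaginary part of \eqref{balanced} reads $S=yW+\Phi(S)$. As $\Phi$ is a positive map with $\Phi(S)\le S$, its powers are bounded. It is also self-adjoint for the Hilbert--Schmidt inner product, so it is a contraction for the Hilbert--Schmidt norm $\|\cdot\|_2$. It follows that
$$\sum_{j\ge1}\|\tilde B_j\|_2^2=\Tr\Phi(1)\le2n,\qquad\|\tilde B_0\|_2=\|\Re U+\Phi(\Re U)\|_2\le2\sqrt{2n}.$$
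Since $\|\tilde B_j\|_2=\sqrt2\,\|Q_1A_jQ_2\|_2$, this proves (a).

For (b), we claim that, for $z\in\C^+$,
\begin{equation}\label{logdet}
\tau_{2n}(\log|z-X|)=-\log|\det G(z)|+\tfrac12\Re\Tr\big(G(z)\eta(G(z))\big).
\end{equation}
Differentiating \eqref{mde} gives $-\Tr(G^{-1}G')=\Tr G-\Tr(G\eta(G'))$. So $-\log\det G+\frac12\Tr(G\eta(G))$ has derivative $\Tr G$, as does $\tau_{2n}(\log(z-X))$. The difference of the two sides of \eqref{logdet} is therefore constant, and it tends to $0$ as $z\to i\infty$.

At $z=iy$ we have $|\det G|=\det W$ and $|\Tr(G\eta(G))|=|\Tr(U\Phi(U))|\le2n$. Hence $\log\det W\ge-2n\log(y+\|Y\|)-n$, which is (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{regularity}]
We give the proof for integer coefficients and write $\Theta=2ndH$. All implied constants are absolute. For complex coefficients the same proof applies, with each power of $\Theta$ replaced by a constant that depends on the pencil but not on $y$.

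The inequality is trivial for $\epsilon\ge1$ once $K\ge n$. By Theorem \ref{known}(1) and Lemma \ref{density}(2), we have $N_Y(\epsilon)-N_Y(0)\le N_{Y'}(\epsilon)$ for a square submatrix $Y'$ with trivial kernel. We may therefore assume that $N_Y(0)=0$. Since $Y$ maps $S\otimes L^2(\A)$ into $\mathbf AS\otimes L^2(\A)$, we then have $\dim\mathbf AS\ge\dim S$ for every subspace $S$.

\medskip
\textit{Step 1: triangular form.} Choose a maximal chain
$$0=S_0\subsetneq S_1\subsetneq\cdots\subsetneq S_q=\C^n$$
of subspaces with $\dim\mathbf AS_l=\dim S_l$. Take orthonormal bases of the domain and of the range adapted to $(S_l)$ and to $(\mathbf AS_l)$ respectively. All $A_j$ become block upper triangular, with square diagonal blocks $A_j^{(l)}$ of sizes $n_l$. Let $Y_l$ be the corresponding pencils. By maximality of the chain,
\begin{equation}\label{stable}
\dim\mathbf A^{(l)}S>\dim S\qquad\text{whenever }0\ne S\subsetneq\C^{n_l}.
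\end{equation}

By Theorem \ref{known}(2), the determinant of $Z=\sum_{j=0}^dA_j\otimes V_j$ is a non-zero polynomial in the entries of $V_0,\ldots,V_d\in M_n(\C)$. Its degree in each entry is at most $n$. So we may fix the $V_j$, with entries in $\{0,\ldots,n\}$, such that $\det Z$ is a non-zero Gaussian integer in the original bases. In the new bases $Z$ is block triangular, with diagonal blocks $Z_l=\sum_jA_j^{(l)}\otimes V_j$. From $|\det Z|\ge1$ and $\|Z\|\le\Theta^2$ we get
\begin{equation}\label{Zbounds}
\|Z_l^{-1}\|\le\|Z^{-1}\|\le\Theta^{2n^2},\qquad|\det Z_l|\ge\Theta^{-2n^2}.
\end{equation}

\medskip
\textit{Step 2: irreducibility.} Let $e_{ab}$ be the matrix units of $M_n(\C)$, and let $\mathcal C\subset M_{n^2}(\C)$ be the unital algebra generated by
$$C_{jab}=Z^{-1}(A_j\otimes e_{ab}),\qquad0\le j\le d,\quad1\le a,b\le n.$$
It preserves each $S_l\otimes\C^n$. Its diagonal blocks are representations $\pi_l$ on $\C^{n_l}\otimes\C^n$, with $\pi_l(C_{jab})=Z_l^{-1}(A_j^{(l)}\otimes e_{ab})$.

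We claim that $\pi_l$ is irreducible. Let $\mathcal S\ne0$ be an invariant subspace. The span of the spaces $(1\otimes e_{ab})\mathcal S$ has the form $S\otimes\C^n$, and it contains $\mathcal S$. By invariance, $Z_l\mathcal S\supset(\mathbf A^{(l)}S)\otimes\C^n$. Hence
$$n\dim\mathbf A^{(l)}S\le\dim\mathcal S\le n\dim S.$$
Now \eqref{stable} forces $S=\C^{n_l}$. Then $\mathbf A^{(l)}S=\C^{n_l}$, since $Z_l$ is invertible, and so $\mathcal S$ is the whole space.

\medskip
\textit{Step 3: an effective form of Burnside's theorem.} The spans of the words of length at most $m$ in the $C_{jab}$ grow strictly with $m$ until they equal $\mathcal C$. So $\mathcal C$ has a basis $(W_\alpha)$ consisting of at most $n^4$ words, each of length at most $n^4$. We claim that every $B\in M_{n_ln}(\C)$ can be written as
\begin{equation}\label{burnside}
B=\sum_\alpha\gamma_\alpha\pi_l(W_\alpha),\qquad\sum_\alpha|\gamma_\alpha|\le\Theta^{O(n^{10})}\|B\|.
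\end{equation}

Consider the symmetric matrix $\Gamma=(\Tr(W_\alpha W_\beta))_{\alpha,\beta}$. Computing in the original basis, we see that $(\det Z)^{2n^4}\Gamma$ has entries in $\Z[i]$ and norm at most $\Theta^{O(n^6)}$. For a matrix over $\Z[i]$, the product of the squares of the non-zero singular values is a positive integer. Thus every non-zero singular value of $\Gamma$ is at least $\Theta^{-O(n^{10})}$.

Let $m_l$ be the number of indices $l'$ for which $\pi_{l'}$ is equivalent to $\pi_l$. By the density theorem for irreducible representations, there is $\hat B\in\mathcal C$ such that $\pi_l(\hat B)=B$, and $\pi_{l'}(\hat B)=0$ whenever $\pi_{l'}$ is not equivalent to $\pi_l$. Then
\begin{equation}\label{pairing}
\Tr(\hat BC)=m_l\Tr(B\pi_l(C))\qquad\text{for all }C\in\mathcal C.
\end{equation}
The vector $(\Tr(\hat BW_\beta))_\beta$ lies in the range of $\Gamma$, and by \eqref{pairing} its norm is at most $\Theta^{O(n^6)}\|B\|$. Let $(\gamma_\alpha)$ be its preimage of least norm. This vector satisfies the bound in \eqref{burnside}. The element $C_0=\sum_\alpha\gamma_\alpha W_\alpha-\hat B$ has $\Tr(C_0C)=0$ for all $C\in\mathcal C$. Applying \eqref{pairing} with an arbitrary matrix $B'$ in place of $B$ gives $\Tr(B'\pi_l(C_0))=0$. So $\pi_l(C_0)=0$, which proves \eqref{burnside}.

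\medskip
\textit{Step 4: the diagonal blocks.} Let $0<y\le1$ and apply Lemma \ref{scaling} to $Y_l$, noting that $\|Y_l\|\le\|Y\|\le\Theta^2$. Write $\hat Q_1=Q_1\otimes1_n$, $\hat Q_2=Q_2\otimes1_n$ and
$$Z'=\hat Q_1Z_l\hat Q_2=\sum_jQ_1A_j^{(l)}Q_2\otimes V_j.$$
By (a), $\|Z'\|\le\Theta^{O(1)}$. By (b) and \eqref{Zbounds}, $|\det Z'|\ge\Theta^{-O(n^2)}$. Hence $\|Z'^{-1}\|\le\Theta^{O(n^2)}$, and
$$\hat Q_2^{-1}\pi_l(C_{jab})\hat Q_2=Z'^{-1}\big(Q_1A_j^{(l)}Q_2\otimes e_{ab}\big)$$
has norm at most $\Theta^{O(n^2)}$. By \eqref{burnside}, it follows that
$$\|\hat Q_2^{-1}B\hat Q_2\|\le\Theta^{O(n^{10})}\|B\|\qquad\text{for every }B.$$
A suitable $B$ of rank one gives $\|Q_2^{-1}\|\|Q_2\|\le\Theta^{O(n^{10})}$. Moreover, $\hat Q_1=Z'\hat Q_2^{-1}Z_l^{-1}$, so $\|Q_1\|\le\Theta^{O(n^2)}\|Q_2^{-1}\|$. We conclude that $\|Q_1\|\|Q_2\|\le K_0$, where $1\le K_0=\Theta^{O(n^{10})}$ does not depend on $y$ or $l$. By (c),
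$$N_{Y_l}(y)\le2n_lK_0y\qquad(0<y\le1).$$

\medskip
\textit{Step 5: conclusion.} Put $\delta=2\Theta^2\epsilon^{1/n}$. If $\delta\le1$, then $\epsilon\le(\delta/2\Theta^2)^q$, and Lemma \ref{density}(3) gives $N_Y(\epsilon)\le2nK_0\delta$. If $\delta>1$, the same inequality holds because $N_Y\le n$. We may thus take $K=4n\Theta^2K_0$.
\end{proof}

\begin{example}
\upshape The exponent $1/n$ cannot be improved. Let $Y=1\otimes s_1+J\otimes1$, where $J$ is the upper triangular nilpotent Jordan block. The matrix $t+J$ sends $(1,-t,\ldots,(-t)^{n-1})$ to a vector of norm $|t|^n$. Hence $N_Y(0)=0$, while $N_Y(\epsilon)$ is at least the semicircular measure of $[-\epsilon^{1/n},\epsilon^{1/n}]$. Reversing the order of the rows makes $Y$ self-adjoint.
\end{example}

\section{Computing Distributions and Spectra.}\label{inversion}

A \textit{symmetry} is a self-adjoint unitary of trace zero. A \textit{standard family} is a $\ast$-free family $x=(x_1,\ldots,x_d)$, each member of which is a standard semicircular element, a Haar unitary or a symmetry.

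\begin{theorem}\label{main}
Let the input consist of a matrix polynomial $P$, the types of the members of a standard family $x$, and a number $\lambda\in\Q$. Put $T=P(x)$. If $T$ is self-adjoint, then the following can be computed in time $\poly(L+k)$:
\begin{enumerate}
\item the number $\mu_T(\{\lambda\})$, exactly;
\item the number $\mu_T((-\infty,\lambda])$, to within $2^{-k}$;
\item a finite union of closed intervals with rational endpoints, at Hausdorff distance at most $2^{-k}$ from the spectrum $\sigma(T)$.
\end{enumerate}
For arbitrary $T$, the same holds for
\begin{enumerate}\setcounter{enumi}{3}
\item the number $\int_{(0,\infty)}\log t\,d\mu_{|T|}(t)$, to within $2^{-k}$.
\end{enumerate}
\end{theorem}

When $T$ has trivial kernel, the number in (4) is the logarithm of its Fuglede--Kadison determinant.

The product of two free symmetries is a Haar unitary. We therefore assume, as we may, that every member of the standard family is semicircular or a symmetry. In particular, Theorem \ref{cauchy} applies. We prepare the proof with three statements. The first transfers Theorem \ref{regularity} to $T$.

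\begin{proposition}\label{transfer}
In the setting of Theorem \ref{main}, let $T$ be self-adjoint of size $r$. For an integer $m=\poly(L)\ge2$,
\begin{equation}\label{holder}
\mu_T(\{t:0<|t-\lambda|\le\epsilon\})\le2^m\epsilon^{1/m}\qquad\text{for all }\epsilon>0.
\end{equation}
Moreover, $2r\mu_T(\{\lambda\})\in\Z$, and $2r\mu_T((-\infty,t])\in\Z$ for every real $t\notin\sigma(T)$.
\end{proposition}
\begin{proof}
We realize the family inside $M_2(\A)$. Let $c_1,\ldots,c_d\in M_2(\A)$ have $\ast$-free standard circular entries, each of the form $\frac{1+i}2(s+is')$ with its own pair of semicircular elements. Let $v_j$ be the first column of $c_j$. The element $v_j^\ast v_j$ is free Poisson of rate $2$, so its spectrum lies in $[1/6,6]$. Thus $p_j=v_j(v_j^\ast v_j)^{-1}v_j^\ast$ is a projection of normalized trace $1/2$, and it is a continuous function of $v_jv_j^\ast$. Put $\hat x_j=\frac12(c_j+c_j^\ast)$ if $x_j$ is semicircular, and $\hat x_j=2p_j-1$ otherwise.

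Replace the circular entries by independent Gaussian matrices. Then $\frac12(c_j+c_j^\ast)$ and $v_jv_j^\ast$ become GUE and Wishart matrices, which are unitarily invariant and independent for different $j$. By asymptotic freeness \cite{VDN}, the family $\hat x$ has the same joint distribution as $x$. So $\hat T=P(\hat x)$ has distribution $\mu_T$. It is a $2r\times2r$ matrix over the C$^\ast$-algebra of a semicircular family, and the last assertion follows from Theorem \ref{known}(3).

By \eqref{realization}, the operator $\hat T-\lambda$ is the Schur complement of the lower right block in
$$Y'=\begin{pmatrix}-\lambda&-u\\v&1-\Xi(\hat x)\end{pmatrix}=B_0\otimes1+\sum_jB_j\otimes\hat x_j,$$
where the $B_j$ are rational matrices. To eliminate the projections, note that
$$p_j=w_jD_j^{-1}w_j^\ast,\qquad D_j=\begin{pmatrix}0&v_j^\ast\\v_j&-1_2\end{pmatrix},\qquad w_j=\begin{pmatrix}v_j&0_2\end{pmatrix},$$
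and that $\|D_j^{-1}\|$ is bounded by an absolute constant. Letting $j$ run over the symmetries, put $D=\bigoplus_j1\otimes D_j$, let $b$ be the row with entries $-2B_j\otimes w_j$, and let $c$ be the column with entries $1\otimes w_j^\ast$. Then $Y'=a-bD^{-1}c$ for a pencil $a$, and
$$\begin{pmatrix}a&b\\c&D\end{pmatrix}=\begin{pmatrix}1&bD^{-1}\\0&1\end{pmatrix}\begin{pmatrix}Y'&0\\0&D\end{pmatrix}\begin{pmatrix}1&0\\D^{-1}c&1\end{pmatrix}$$
is a pencil with rational coefficients. Factor $Y'$ in the same way and clear denominators. We obtain a pencil
$$Y=U\big((\hat T-\lambda)\oplus D'\big)V$$
of size $\poly(L)$ over $\Z[i]$. Here $U,V,D'$ are invertible, and $U$, $V$ and the coefficients of $Y$ have norm at most $2^{\poly(L)}$. By Lemma \ref{density}(1),
$$2r\mu_T(\{\lambda\})=N_Y(0),\qquad2r\mu_T([\lambda-\epsilon,\lambda+\epsilon])\le N_Y(2^{\poly(L)}\epsilon).$$
Theorems \ref{known}(1) and \ref{regularity} complete the proof.
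\end{proof}

In place of the horizontal integral in Theorem \ref{stieltjes}, we integrate along a vertical line.

\begin{lemma}\label{quadrature}
Let $T$ be as in Theorem \ref{cauchy}, let $\lambda\in\Q$ be part of the input, and let $y=2^{-q}$ with $q\in\mathbb N$. Then
$$\Lambda(y)=\int\log(\lambda+iy-t)\,d\mu_T(t),$$
with the principal branch, can be computed to within $2^{-k}$ in time $\poly(L+q+k)$.
\end{lemma}
\begin{proof}
The derivative of $\Lambda(2^u)$ is $g(u)\log2$, where $g(u)=i2^uG_{\mu_T}(\lambda+i2^u)$. On the strip $|\Im u|\le1$, the function $g$ is analytic and $|g|\le1/\cos(\log2)<2$. For an integer $q'=\poly(L)+k$, the number $\Lambda(2^{q'})$ is within $2^{-k-2}$ of $\log(i2^{q'})$. It remains to integrate $g$ over $[-q,q']$.

Divide this interval into pieces of length $1/2$, and interpolate $g$ on each piece at $p$ equally spaced nodes. Since $|g^{(p)}|\le2\,p!$ on $\R$, the interpolation error is at most $2^{1-p}$. So $p=O(k+\log(q+q'))$ suffices. The quadrature weights are rational numbers of length $\poly(p)$, so only polynomially many digits of $g$ are needed at each node. Theorem \ref{cauchy} provides them. The points $\lambda+i2^u$ may be rounded to rational points on the same line, because $|G_{\mu_T}'(z)|\le(\Im z)^{-2}$.
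\end{proof}

To locate the spectrum we also need a lower bound on the mass near each of its points. This follows from the inequality of Haagerup and Bo\.zejko \cite{Ha,Bo}, whose short proof we include for our mixed families.

\begin{lemma}\label{mass}
In the setting of Theorem \ref{main}, let $T$ be self-adjoint of size $r$, degree at most $g$ and norm at most $R$, where $g,R\ge1$. Let $0<\epsilon\le1$, and put
$$D=\lceil2^{15}rg^3(R/\epsilon)^8\rceil,\qquad\gamma=(54rg^3D^3)^{-1}.$$
Then $\mu_T([\xi-\epsilon,\xi+\epsilon])\ge\gamma$ for every $\xi\in\sigma(T)$.
\end{lemma}
\begin{proof}
Call a word in $1,\ldots,d$ reduced if no index of a symmetry is immediately repeated. The free product Hilbert space has an orthonormal basis $(e_w)$ indexed by the reduced words. On it $x_j=l_j+l_j^\ast$, where $l_je_w=e_{jw}$ if $jw$ is reduced and $l_je_w=0$ otherwise. For a reduced word $w$ of length $m$, let
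$$\Psi_w=\sum_{i=0}^ml_{w_1}\cdots l_{w_i}l_{w_{i+1}}^\ast\cdots l_{w_m}^\ast.$$
Then $\Psi_we_\emptyset=e_w$, and $x_j\Psi_w=\Psi_{jw}+\delta_{j,w_1}\Psi_{w_2\cdots w_m}$ when $jw$ is reduced. Hence a polynomial $a$ of degree at most $m_0$ equals $\sum_{|w|\le m_0}\alpha_w\Psi_w$, with $\sum|\alpha_w|^2=\tau(a^\ast a)$. Since $\sum_jl_jl_j^\ast\le1$, the terms with fixed $i$ and $m$ add up to an operator of norm at most $(\sum_{|w|=m}|\alpha_w|^2)^{1/2}$. By the Cauchy--Schwarz inequality,
$$\|a\|^2\le(m_0+1)^3\,\tau(a^\ast a).$$

Apply this to the entries of $f(T)$, where $f(t)=(1-(t-\xi)^2/4R^2)^D$. As $\|f(T)\|=1$, we get
\begin{align*}
1\le\sum_{a,b}\|f(T)_{ab}\|^2&\le(3gD)^3r\int f^2d\mu_T\\
&\le27rg^3D^3\Big(\mu_T([\xi-\epsilon,\xi+\epsilon])+e^{-D\epsilon^2/2R^2}\Big).
\end{align*}
Since $e^{-u}\le24u^{-4}$, the exponential contributes at most $1/2$ to the right hand side.
\end{proof}

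\begin{proof}[Proof of Theorem \ref{main}]
Let $T$ be self-adjoint. Put $a=\mu_T(\{\lambda\})$ and $\nu=\mu_T-a\delta_\lambda$. For $t\ne\lambda$ and $\theta=y/|t-\lambda|$, each of
$$\frac{\theta^2}{1+\theta^2},\qquad\arctan\theta,\qquad\tfrac12\log(1+\theta^2)$$
is at most $2\log(1+\theta)$. By \eqref{holder},
$$\int2\log\Big(1+\frac y{|t-\lambda|}\Big)d\nu(t)\le2^{m+1}y^{1/m}\int_0^\infty\frac{\theta^{-1/m}}{1+\theta}\,d\theta\le4m2^my^{1/m}.$$
Consequently, each of the following holds with an error of at most $4m2^my^{1/m}$:
\begin{align*}
-y\,\Im G_{\mu_T}(\lambda+iy)&\approx a,\\
\Im\Lambda(y)&\approx\pi\mu_T((\lambda,\infty))+\pi a/2,\\
\Re\Lambda(y)&\approx a\log y+\int\log|t-\lambda|\,d\nu(t).
\end{align*}
For a suitable $y=2^{-\poly(L+k)}$, this error is below $2^{-k}/(16r)$. The left hand sides are computed by Theorem \ref{cauchy} and Lemma \ref{quadrature}. Since $2ra$ is an integer, the first line determines $a$ by rounding. The second line then gives (2). The third line, applied to $T^\ast T$ with $\lambda=0$, gives twice the number in (4).

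It remains to prove (3). Let $\epsilon=2^{-k-1}$, take $\gamma$ from Lemma \ref{mass}, and put $\beta=\gamma/(16r)$. Then $\log(1/\beta)\le\poly(L+k)$. Let $\mathcal F$ be the distribution function of $\mu_T$, and let $\mathcal Q(s)=\min\{t:\mathcal F(t)\ge s\}$ for $0<s<1$. The function $\mathcal Q$ takes its values in $\sigma(T)$ and pushes Lebesgue measure forward to $\mu_T$. For $0\le j<2r$ and $0<\theta\le3\beta$, define
$$I_j(\theta)=\Big[\mathcal Q\Big(\frac j{2r}+\theta\Big),\ \mathcal Q\Big(\frac{j+1}{2r}-\theta\Big)\Big].$$
At an interior point of $I_j(\beta)$, the value of $2r\mathcal F$ lies strictly between $j$ and $j+1$. By Proposition \ref{transfer}, it follows that $I_j(\beta)\subset\sigma(T)$. On the other hand, the complement of $\bigcup_jI_j(3\beta)$ has mass at most $12r\beta<\gamma$. By Lemma \ref{mass}, every point of $\sigma(T)$ is within $\epsilon$ of this union.

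Given a level $s$, perform bisection on an interval of length $2^{\poly(L)}$ containing $\sigma(T)$ in its interior, evaluating $\mathcal F$ to within $\beta$ by part (2). After $\poly(L+k)$ steps we have rational points $t_-<t_+\le t_-+\epsilon$ with $\mathcal F(t_-)<s+\beta$ and $\mathcal F(t_+)\ge s-\beta$. Thus
$$\mathcal Q(s-\beta)\le t_+\le\mathcal Q(s+\beta)+\epsilon.$$
Let $J_j$ be the interval spanned by the two points $t_+$ obtained for $s=\frac j{2r}+2\beta$ and $s=\frac{j+1}{2r}-2\beta$. Every point of $J_j$ is within $\epsilon$ of $I_j(\beta)$, and every point of $I_j(3\beta)$ is within $\epsilon$ of $J_j$. So $\bigcup_jJ_j$ has Hausdorff distance at most $2\epsilon=2^{-k}$ from $\sigma(T)$.
\end{proof}

\section{Further Consequences.}\label{consequences}

Consider a finite connected graph with rational weights $a_e>0$ on its edges and real rational weights $b_v$ on its vertices. Lifting the weights to the universal cover defines a \textit{periodic Jacobi matrix} on a tree. Its density of states is the average of its spectral measures at one lift of each vertex.

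\begin{corollary}\label{trees}
The spectrum of a periodic Jacobi matrix on a tree, and its integrated density of states at a rational energy, can be computed to within $2^{-k}$ in time polynomial in $k$ and the length of the input.
\end{corollary}
\begin{proof}
We use the free probability model of the cover (see \cite{GK}). Orient the edges, and let $(u_e)$ be the generators of the free group on the edges, in the left regular representation. The operator
$$T=\sum_vb_v\,e_{vv}\otimes1+\sum_{e=(v,w)}a_e\big(e_{vw}\otimes u_e+e_{wv}\otimes u_e^\ast\big)$$
is the Jacobi matrix of a covering graph without cycles. It is therefore a direct sum of copies of the given operator, and $\mu_T$ is the density of states. Apply Theorem \ref{main}.
\end{proof}

For general marginals no estimate like \eqref{holder} is available. The distribution can still be computed in the sense of the L\'evy metric.

\begin{corollary}\label{levy}
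Let $T$ be as in Theorem \ref{cauchy}, let $\lambda\in\Q$ be part of the input, and put $\epsilon=2^{-k}$. In time $\poly(L+k)$ one can compute a number $\phi$ with
$$\mu_T((-\infty,\lambda-\epsilon])-\epsilon\le\phi\le\mu_T((-\infty,\lambda+\epsilon])+\epsilon.$$
\end{corollary}
\begin{proof}
The number $1-\Im\Lambda(y)/\pi$ is the distribution function at $\lambda$ of the classical convolution of $\mu_T$ with the Cauchy law of scale $y$. Each tail of that law beyond $\epsilon$ has mass at most $y/(\pi\epsilon)$. Take $y=\epsilon^2$ and apply Lemma \ref{quadrature} with precision $\epsilon/2$.
\end{proof}

\begin{remark}
\upshape By Theorems \ref{known}(1) and \ref{main}(1), the approach of \cite{HMS} to the non-commutative rank can be carried out in polynomial time. That this rank is computable in polynomial time was first proved, by other methods, in \cite{GGOW,IQS}. Likewise, for a centered pencil with trivial kernel, Theorem \ref{main}(4) is equivalent by \cite{MS} to computing the capacity of a completely positive map, which was done in \cite{AGLOW}.
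\end{remark}

\begin{remark}
\upshape We have not tried to optimize the degrees of the polynomial bounds. Our results do not decide whether a given point lies exactly in the spectrum, and they do not compute the density at a given real point.
\end{remark}

\begin{thebibliography}{AGLOW}

\bibitem[AEK]{AEK} O. Ajanki, L. Erd\H os and T. Kr\"uger, \textit{Stability of the matrix Dyson equation and random matrices with correlations}, Probab. Theory Related Fields \textbf{173} (2019), 293--373.

\bibitem[AG]{AG} E. Allgower and K. Georg, \textit{Numerical Continuation Methods}, Springer, 1990.

\bibitem[AGLOW]{AGLOW} Z. Allen-Zhu, A. Garg, Y. Li, R. Oliveira and A. Wigderson, \textit{Operator scaling via geodesically convex optimization, invariant theory and polynomial identity testing}, Proc. STOC 2018.

\bibitem[BM]{BM} M. Banna and T. Mai, \textit{H\"older continuity of cumulative distribution functions for noncommutative polynomials under finite free Fisher information}, J. Funct. Anal. \textbf{279} (2020).

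\bibitem[BMS]{BMS} S. Belinschi, T. Mai and R. Speicher, \textit{Analytic subordination theory of operator-valued free additive convolution and the solution of a general random matrix problem}, J. Reine Angew. Math. \textbf{732} (2017), 21--53.

\bibitem[Bo]{Bo} M. Bo\.zejko, \textit{Ultracontractivity and strong Sobolev inequality for $q$-Ornstein--Uhlenbeck semigroup}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{2} (1999), 203--220.

\bibitem[CDK]{CDK} R. Chhaibi, T. Daouda and E. Kahn, \textit{Free probability for predicting the performance of feed-forward fully connected neural networks}, Proc. NeurIPS 2022.

\bibitem[CKMYZ]{CKMYZ} B. Collins, Y. Kitagawa, A. Miyagawa, W. Yuan and P. Zhong, \textit{Brown measures and spectral convergence for arbitrary GUE polynomials}, arXiv:2611.12785.

\bibitem[Co]{Co} P. M. Cohn, \textit{Free Ideal Rings and Localization in General Rings}, Cambridge University Press, 2006.

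\bibitem[CY]{CY} A. Cortinovis and L. Ying, \textit{Computing free convolutions via contour integrals}, arXiv:2305.01819.

\bibitem[DM]{DM} H. Derksen and V. Makam, \textit{Polynomial degree bounds for matrix semi-invariants}, Adv. Math. \textbf{310} (2017), 44--63.

\bibitem[EH]{EH} C. Earle and R. Hamilton, \textit{A fixed point theorem for holomorphic mappings}, Proc. Sympos. Pure Math. \textbf{16} (1970), 61--65.

\bibitem[GGOW]{GGOW} A. Garg, L. Gurvits, R. Oliveira and A. Wigderson, \textit{Operator scaling: theory and applications}, Found. Comput. Math. \textbf{20} (2020), 223--290.

\bibitem[GK]{GK} J. Garza-Vargas and A. Kulkarni, \textit{Spectra of infinite graphs via freeness with amalgamation}, Canad. J. Math. \textbf{75} (2023).

\bibitem[Go]{Go} I. Goldbring, \textit{Computable presentations of reduced group C$^\ast$-algebras of groups with the rapid decay property}, arXiv:2610.05990.

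\bibitem[Ha]{Ha} U. Haagerup, \textit{An example of a non nuclear C$^\ast$-algebra, which has the metric approximation property}, Invent. Math. \textbf{50} (1979), 279--293.

\bibitem[HMS]{HMS} J. Hoffmann, T. Mai and R. Speicher, \textit{Computing the noncommutative inner rank by means of operator-valued free probability theory}, arXiv:2308.03667.

\bibitem[HRS]{HRS} J. W. Helton, R. Rashidi Far and R. Speicher, \textit{Operator-valued semicircular elements: solving a quadratic matrix equation with positivity constraints}, Int. Math. Res. Not. (2007).

\bibitem[HST]{HST} U. Haagerup, H. Schultz and S. Thorbj\o rnsen, \textit{A random matrix approach to the lack of projections in $C^\ast_{\mathrm{red}}(\mathbb F_2)$}, Adv. Math. \textbf{204} (2006), 1--83.

\bibitem[IQS]{IQS} G. Ivanyos, Y. Qiao and K. V. Subrahmanyam, \textit{Constructive non-commutative rank computation is in deterministic polynomial time}, Comput. Complexity \textbf{27} (2018), 561--593.

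\bibitem[Ka1]{Ka1} V. Kargin, \textit{An algebraic characterization of non-singular matrix semicircles}, arXiv:2604.23089.

\bibitem[Ka2]{Ka2} V. Kargin, \textit{Singularities of matrix semicircles}, arXiv:2607.26222.

\bibitem[Ka3]{Ka3} V. Kargin, \textit{Fuglede--Kadison determinants of shifted matrix semicircles}, arXiv:2610.15180.

\bibitem[Ki]{Ki} A. King, \textit{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. \textbf{45} (1994), 515--530.

\bibitem[KR]{KR} T. Kr\"uger and D. Renfrew, \textit{Singularity degree of structured random matrices}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{61} (2025).

\bibitem[Le]{Le} F. Lehner, \textit{Computing norms of free operators with matrix coefficients}, Amer. J. Math. \textbf{121} (1999), 453--486.

\bibitem[Lu]{Lu} W. L\"uck, \textit{$L^2$-Invariants: Theory and Applications to Geometry and $K$-Theory}, Springer, 2002.

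\bibitem[MS]{MS} T. Mai and R. Speicher, \textit{Fuglede--Kadison determinants of matrix-valued semicircular elements and capacity estimates}, preprint, 2024.

\bibitem[MSY]{MSY} T. Mai, R. Speicher and S. Yin, \textit{The free field: realization via unbounded operators and Atiyah property}, J. Funct. Anal. \textbf{285} (2023).

\bibitem[ON]{ON} S. Olver and R. R. Nadakuditi, \textit{Numerical computation of convolutions in free probability theory}, arXiv:1203.1958.

\bibitem[Pa]{Pa} V. Pan, \textit{Univariate polynomials: nearly optimal algorithms for numerical factorization and root-finding}, J. Symbolic Comput. \textbf{33} (2002), 701--733.

\bibitem[PV]{PV} M. Popa and V. Vinnikov, \textit{Non-commutative functions and the non-commutative free L\'evy--Hin\v cin formula}, Adv. Math. \textbf{236} (2013), 131--157.

\bibitem[Sa]{Sa} R. Sauer, \textit{Power series over the group ring of a free group and applications to Novikov--Shubin invariants}, in High-Dimensional Manifold Topology, World Scientific, 2003.

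\bibitem[SS]{SS} D. Shlyakhtenko and P. Skoufranis, \textit{Freely independent random variables with non-atomic distributions}, Trans. Amer. Math. Soc. \textbf{367} (2015), 6267--6291.

\bibitem[TVV]{TVV} S. Telen, M. Van Barel and J. Verschelde, \textit{A robust numerical path tracking algorithm for polynomial homotopy continuation}, SIAM J. Sci. Comput. \textbf{42} (2020).

\bibitem[V]{V} D. Voiculescu, \textit{Operations on certain non-commutative operator-valued random variables}, Ast\'erisque \textbf{232} (1995), 243--275.

\bibitem[VDN]{VDN} D. Voiculescu, K. Dykema and A. Nica, \textit{Free Random Variables}, CRM Monograph Series 1, Amer. Math. Soc., 1992.

\bibitem[W]{W} J. D. Williams, \textit{Analytic function theory for operator-valued free probability}, arXiv:1309.0877.

\bibitem[WLZ]{WLZ} R. Wang, L. C. Lau and H. Zhou, \textit{Derandomizing matrix concentration inequalities from free probability}, arXiv:2601.08111.

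\end{thebibliography}
\end{document}
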